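\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Xs}{\mathcal X^\star}
\newcommand{\Gs}{\Gamma^\star}
\newcommand{\Ns}{N^\star}
\newcommand{\Cs}{\mathcal C^\star}
\newcommand{\Cbd}{{\mathcal C^\star_{\mathrm{bd}}}}
\newcommand{\he}{\hat\eta}
\newcommand{\bd}{\partial^-\Lambda}
\newcommand{\CAP}{\mathrm{CAP}_\beta}

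\title{A short proof of metastability for Kawasaki dynamics\\
with two types of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Den Hollander, Nardi and Troiani proved three theorems on nucleation in a two-dimensional
lattice gas with two types of particles, evolving under Kawasaki dynamics in a finite box
with an open boundary. They hold at low temperature, under hypotheses on the energy
landscape. The critical droplets are entered according to the uniform distribution, the
mean nucleation time obeys an Arrhenius law whose prefactor has explicit large-volume
asymptotics, and the nucleation time is exponential on the scale of its mean.

We give a short and self-contained proof of all three theorems. The low-temperature limits
are read off from one identity for occupation times. The prefactor is bounded on one side
by a logarithmic test function, and on the other by sending the free particle along a
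straight ray in a random direction. No general theory of metastability and no random walk
estimates are used, and two parts of the original hypotheses turn out to be unnecessary.

\medskip\noindent
{\it MSC2020.} 60K35, 82C26.\\
{\it Key words and phrases.} Kawasaki dynamics, metastability, critical droplet,
occupation time, capacity, random path.
\end{abstract}

\section{Introduction and main results}
\label{S1}

A supersaturated lattice gas at low temperature stays in the gas phase for a long time,
until a fluctuation produces a droplet that is large enough to grow. Under Kawasaki dynamics
each particle of this droplet has to travel from the boundary of the box, and this
transport shows up in the prefactor of the mean nucleation time. For one type of particle
the exponential order of the nucleation time was found by den Hollander, Olivieri and
Scoppola~\cite{dHOS}, and the prefactor was analyzed by Bovier, den Hollander and
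Nardi~\cite{BdHN}. Den Hollander, Nardi and Troiani~\cite{I} treated two types of particles
under three hypotheses, which they verified for a range of parameters in \cite{II} and
\cite{III}. For background we refer to the monograph by Bovier and den Hollander~\cite{BdH}.

The purpose of the present paper is to give a simpler proof of the three main theorems of
\cite{I}. The starting point is that the total time spent in the empty configuration before
nucleation is \emph{exactly} exponential, at every temperature, while the time spent
anywhere else is negligible in mean.

Sections~\ref{S1.1}--\ref{S1.2} contain the model and the notation. The theorems are stated
in Section~\ref{S1.3}, and Section~\ref{S1.4} compares our argument with earlier work.
Section~\ref{S1.5} draws three geometric lemmas from the hypotheses, and Section~\ref{S2}
proves the theorems.

\subsection{The lattice gas and its dynamics}
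\label{S1.1}

Let $\Lambda\subset\Z^2$ be a large finite box, let $\bd$ be the set of sites of $\Lambda$
that have a neighbor outside $\Lambda$, and put $\Lambda^-=\Lambda\setminus\bd$. A
configuration $\eta\in\cX=\{0,1,2\}^\Lambda$ records whether each site is empty or carries
a particle of type 1 or type 2. An \emph{active bond} is a pair of neighboring sites of
$\Lambda^-$ that carry particles of different types. If $\eta$ has $n_i(\eta)$ particles of
type $i$ and $B(\eta)$ active bonds, then its energy is
\begin{equation}
H(\eta)=\Delta_1n_1(\eta)+\Delta_2n_2(\eta)-UB(\eta).
\end{equation}
The parameters lie in the metastable region $0<\Delta_1\le\Delta_2$,
$\Delta_1+\Delta_2<4U$.

A \emph{move} is a hop of a particle to an empty neighboring site of $\Lambda$, or the
creation or annihilation of a particle at a site of $\bd$. We write $\eta\sim\eta'$ when
the two configurations differ by one move, which turns $\cX$ into a connected graph.
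Kawasaki dynamics at inverse temperature $\beta$ is the continuous-time Markov chain
$(\eta_t)_{t\ge0}$ on this graph with rates
\begin{equation}
c_\beta(\eta,\eta')=e^{-\beta[H(\eta')-H(\eta)]_+},\qquad \eta\sim\eta'.
\end{equation}
Its law when started at $\eta$ is $\P_\eta$. For $\cT\subset\cX$, $\tau_\cT$ is the first
time at which it jumps into $\cT$ from outside.

We put $M=|\Lambda|^{1/2}$. The limit $\Lambda\to\Z^2$ may be taken along squares, as in
\cite{I}, or along rhombi. All we need is that the diameter of $\Lambda$ is $O(M)$, and that
$O(rM)$ sites lie within distance $r\ge1$ of $\bd$. Distances are Euclidean.

\subsection{Notation}
\label{S1.2}

\begin{definition}
(a) $\square$ is the empty configuration and $\boxplus$ is the checkerboard configuration.\\
(b) A \emph{droplet} is a maximal set of particles connected through active bonds. A
particle without active bonds is \emph{free}.\\
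(c) If the site $x$ is empty in $\eta$, then $(\eta,x)$ denotes $\eta$ with a particle of
type 2 added at $x$.
\end{definition}

\begin{definition}
(a) The \emph{communication height} $\Phi(\eta,\eta')$ is the minimum, over all paths of
moves from $\eta$ to $\eta'$, of the largest energy on the path. We put
$\Gs=\Phi(\square,\boxplus)$. Note that $\Gs>0=H(\square)$.\\
(b) The \emph{stability level} of $\eta$ is
$V_\eta=\min\{\Phi(\eta,\eta')\colon H(\eta')<H(\eta)\}-H(\eta)$.\\
(c) $\Xs$ is the subgraph of $\cX$ induced by $\{H\le\Gs\}$. A \emph{well} is a connected
component of $\{H<\Gs\}$. The wells of $\square$ and $\boxplus$ are $\cX_\square$ and
$\cX_\boxplus$.
\end{definition}

\begin{definition}
(a) An \emph{optimal path} is a path in $\Xs$ from $\square$ to $\boxplus$, not necessarily
self-avoiding.\\
(b) A \emph{gate} is a set of configurations of energy $\Gs$, each lying on an optimal
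path, that meets every optimal path. The union of the gates that are minimal under inclusion
is the \emph{essential gate} $\cG$ (see Manzo, Nardi, Olivieri and Scoppola~\cite{MNOS}).\\
(c) $\Cbd$ is the set of configurations at which optimal paths first visit $\cG$. The set
$\cP$ of \emph{protocritical droplets} consists of the configurations that immediately
precede these first visits.\\
(d) $\Ns$ is the number of elements of $\cP$ modulo shifts.
\end{definition}

\subsection{Main theorems}
\label{S1.3}

We work under the following hypotheses, labeled as in \cite{I}.
\begin{itemize}
\item[(H1)] $\boxplus$ is the unique minimizer of $H$.
\item[(H2)] $V_\eta<\Gs$ for all $\eta\notin\{\square,\boxplus\}$.
\item[(H3-a)] Each $\he\in\cP$ is a single droplet contained in an $L\times L$ square inside
$\Lambda^-$, where $L$ does not depend on $\he$ or $\Lambda$. An optimal path makes its first
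visit to $\Cbd$ by a step $\he\to(\he,x)$ with $\he\in\cP$ and $x\in\bd$.
\item[(H3-c)] Each $\he\in\cP$ has a \emph{good site} $z$. This means that a particle of type
2 can travel from $\bd$ to $z$ through empty sites, that it attaches to the droplet at $z$ by
an active bond, and that $\Phi((\he,z),\boxplus)<\Gs$.
\end{itemize}
We write (H3) for the last two together. In \cite{I} two further assumptions are made,
namely (H3-b), on the cost of adding a particle or breaking a bond, and a first half of
(H3-c), on the exit from the set of critical droplets. We need neither.

\begin{theorem}
\label{tgate}
Assume {\rm(H1)--(H3)}. Then, as $\beta\to\infty$,\\
{\rm(a)} $\P_\square(\tau_\Cbd<\tau_\boxplus\mid\tau_\boxplus<\tau_\square)\to1$;\\
{\rm(b)} $\P_\square(\eta_{\tau_\Cbd}=\zeta)\to1/|\Cbd|$ for every $\zeta\in\Cbd$.
\end{theorem}

\begin{theorem}
\label{tmean}
Assume {\rm(H1)--(H2)}. There is a $K=K(\Lambda;U,\Delta_1,\Delta_2)\in(0,\infty)$ such that
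\begin{equation}
\label{mean}
\lim_{\beta\to\infty}e^{-\beta\Gs}\,\E_\square(\tau_\boxplus)=K.
\end{equation}
If {\rm(H3)} holds as well, then
\begin{equation}
\label{Kasymp}
K\sim\frac1{\Ns}\,\frac{\log|\Lambda|}{4\pi|\Lambda|}\qquad\text{as }\Lambda\to\Z^2.
\end{equation}
\end{theorem}

\begin{theorem}
\label{texp}
Assume {\rm(H1)--(H2)}. Then
$\lim_{\beta\to\infty}\P_\square(\tau_\boxplus/\E_\square(\tau_\boxplus)>t)=e^{-t}$ for every
$t\ge0$.
\end{theorem}

\begin{remark}
\label{rconv}
We have spelled out three conventions of \cite{I}.
\begin{itemize}
\item[(i)] The free particle in (H3-a) is \emph{created} in the step from $\cP$ to $\Cbd$.
This is used in \cite{I} for Theorem~\ref{tgate}(b). In a rectangular box it is automatic;
see Remark~\ref{rbd}.
\item[(ii)] A particle attaches after traveling through empty sites. This is how attachment
is described in \cite{I}, and it is part of the definition in the restatement of (H3) in
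\cite[Section 1.2]{III}.
\item[(iii)] The shapes counted by $\Ns$ occur at all positions, up to boundary effects, so that
\begin{equation}
\label{count}
|\cP|\sim\Ns|\Lambda|\qquad\text{as }\Lambda\to\Z^2.
\end{equation}
As in \cite{I}, this count enters only in \eqref{Kasymp}.
\end{itemize}
\end{remark}

\subsection{Discussion}
\label{S1.4}

{\bf 1.}
The proof in \cite{I} follows the scheme of \cite{BdHN}, which is also the scheme of
\cite[Chapters 16 and 18]{BdH}. It checks the metastability criterion of Bovier, Eckhoff,
Gayrard and Klein~\cite{BEGK}, and imports their theorems on the mean and on the exponential
law. It controls the equilibrium potential on each well by renewal estimates. For the
prefactor it compares random walk capacities with and without an obstacle, and imports the
asymptotics of the escape probability in $\Z^2$. The entrance law requires a further analysis
of the paths that return to $\square$.

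None of these steps occurs below. The mean and the exponential law are both contained in
Lemma~\ref{ltime}. For the entrance law a lower bound suffices, because probabilities sum to
one. The two bounds on the prefactor reduce to the same sum $\sum|x|^{-2}$. A parity argument
takes the place of (H3-b). The only facts taken for granted are basic properties of finite
Markov chains.

\medskip\noindent
{\bf 2.}
The tools are classical. Lemma~\ref{locc} is the Green function identity for electrical
networks, and averaging over random rays is an instance of the method of random paths; for
both see Lyons and Peres~\cite[Chapter 2]{LP}. Exponential laws through regeneration go back
at least to Keilson~\cite{K}. Related treatments of metastability, through networks or through
the time spent in metastable states, are given by Gaudilli\`ere~\cite{G}, Beltr\'an and
Landim~\cite{BL}, and den Hollander, Nardi and Taati~\cite[Section 3]{dHNTa}. Flows were
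applied to Kawasaki dynamics by Bovier, den Hollander and Spitoni~\cite{BdHS}. The variational
formula \eqref{Theta}, and the idea of splitting it according to the protocritical droplet,
are taken from \cite{BdHN} and \cite{I}. Our contribution is the shorter route through these
ideas.

\medskip\noindent
{\bf 3.}
Two choices in the upper bound on $1/K$ differ from those in \cite{I}. Our test function
equals 1 on everything that can be reached before $\Cbd$, and not only on $\cX_\square$, so
that dead-ends cost nothing. Also, we set aside a boundary layer of width $M/(\log M)^2$
instead of $\varepsilon M$. The latter contains order $\varepsilon M^2$ droplets, which is too
many to bound each by a constant when the main term has order $M^2/\log M$.

\subsection{Consequences of the hypotheses}
\label{S1.5}

\begin{lemma}
\label{ldepth}
Under {\rm(H1)--(H2)}, $\Phi(\eta,\boxplus)-H(\eta)\le\Gs$ for all $\eta$, with equality only
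for $\eta=\square$.
\end{lemma}

\begin{proof}
The claim is clear for $\square$ and $\boxplus$. For any other $\eta$ there is an $\eta'$ with
$H(\eta')<H(\eta)$ and $\Phi(\eta,\eta')<H(\eta)+\Gs$. By induction on the energy,
$\Phi(\eta',\boxplus)\le H(\eta')+\Gs<H(\eta)+\Gs$. Concatenate the two paths.
\end{proof}

For the next two lemmas assume (H1)--(H3). Let $\cA$ be the set of configurations that can be
reached from $\square$ by a path in $\Xs$ avoiding $\Cbd$. Since $\Cbd$ has energy $\Gs$, each
well is either contained in $\cA$ or disjoint from it.

\begin{lemma}
\label{lentr}
{\rm(a)} $\cP\subset\cA$ and $\boxplus\notin\cA$. The edges of $\Xs$ with exactly one end in
$\cA$ are the edges $\{\he,(\he,x)\}$ with $\he\in\cP$, $x\in\bd$ and $(\he,x)\in\Cbd$, one
for each element of $\Cbd$. Moreover, $H(\he)=\Gs-\Delta_2$ for all $\he\in\cP$.\\
{\rm(b)} $\cP\subset\cX_\square$.
\end{lemma}

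\begin{proof}
(a) Every path in $\Xs$ that starts at $\square$ is the beginning of an optimal path: retrace
it, and then follow any optimal path. It therefore meets $\Cbd$ no later than $\cG$. Hence
$\cA\cap\cG=\emptyset$, and $\boxplus\notin\cA$ because $\cG$ is a gate. For the same reason,
the steps in $\Xs$ that leave $\cA$ are precisely the steps by which optimal paths first visit
$\Cbd$. These are described by (H3-a). The configuration $(\he,x)$ determines $\he$, because
its only particle in $\bd$ is the one at $x$.

(b) The configurations of energy $\Gs$ adjacent to $\cX_\square$ form a gate. Let $\cW$ be a
minimal gate contained in it. Then $\cW\subset\cG$, so $\cW$ is disjoint from $\cA$, while
$\cX_\square\subset\cA$. By (a), each element of $\cW$ lies in $\Cbd$, and its unique neighbor
in $\cA$ lies in $\cX_\square$.

Given $\he\in\cP$, go from $\square$ to $\he$ inside $\cA$, bring a particle of type 2 to a
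good site, and continue to $\boxplus$ inside $\cX_\boxplus$. This path is optimal, so it meets
$\cW$. It can do so only in the middle stage, at some $(\he,x)\in\Cbd$. The neighbor of this
configuration in $\cA$ is $\he$, so $\he\in\cX_\square$.
\end{proof}

\begin{lemma}
\label{lrigid}
Let $\he\in\cP$.\\
{\rm(a)} $\he$ has at least two particles.\\
{\rm(b)} Let $x\in\Lambda$ lie in $\bd$, or at distance $>2$ from the droplet. Then every move
from $(\he,x)$ that stays in $\Xs$ is a hop or the annihilation of the particle at $x$.
\end{lemma}

\begin{proof}
(a) Suppose that $\he$ is a single particle, at site $a$. It binds a particle of type 2 at a
good site $z\in\Lambda^-$, so it has type 1 and $\Gs=\Delta_1+\Delta_2$. Build $(\he,z)$ in the
opposite order: starting from $\square$, first bring a particle of type 2 to $z$, and then a
particle of type 1 to $a$. Continue to $\boxplus$ inside $\cX_\boxplus$. This path is optimal,
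and its energy is below $\Gs$ whenever there is a particle of type 2 in $\bd$. So it misses
$\Cbd$, a contradiction.

(b) Since $H(\he,x)=\Gs$, a creation leads out of $\Xs$. No particle of the droplet can be
annihilated, because the droplet lies in $\Lambda^-$. Within a droplet, one type occupies even
sites and the other type odd sites. After a particle of the droplet hops, its neighboring sites
belong to the sublattice of its own type, so it has no active bond with the droplet. It has
none with the particle at $x$ either. By (a) it had an active bond before the hop, so the
energy increases.
\end{proof}

\begin{remark}
\label{rbd}
This remark on boundary effects is not used in the proofs. Let $\Lambda$ be a rectangle, and
consider $\zeta=(\he,x)$ with $\he\in\cP$, $x\in\bd$ and $H(\zeta)=\Gs$. If each neighbor of
$\zeta$ in $\Xs$ lies in $\cA$ or is adjacent to $\he$, then $\zeta\notin\cG$. Indeed, if
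$\zeta$ belonged to a minimal gate $\cW$, then some optimal path would meet $\cW$ only in
$\zeta$. We could reroute it through $\cA$ up to the configuration that follows its last visit
to $\zeta$, and so avoid $\cW$. This observation has two consequences.

First, the wording of (H3-a) in \cite{I} only asks that each $\zeta\in\Cbd$ have the form
$(\he,x)$. Elements of $\cP$ have no particle in $\bd$. So the only way to enter $\zeta$ other
than by creation is from $(\he,y)\in\cA$, where $y$ is the unique neighbor of $x$ in
$\Lambda^-$. The proof of Lemma~\ref{lrigid} applies to this $\he$ however $\Cbd$ is entered,
and shows that the observation would then give $\zeta\notin\cG$. Hence convention (i) of
Remark~\ref{rconv} adds no assumption.

Second, if $x$ is a corner of $\Lambda$, then $\zeta\notin\cG$, although one hop along $\bd$
may take $\zeta$ into $\cG$. Taken to the letter, this conflicts with (H3-a) in either wording.
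The effect is ignored in \cite{I}, where all positions in $\bd$ are treated alike. The natural
remedy is to count such dead-ends as part of $\Cbd$, and to let $\cP$ and (H3-a) refer to the
first visit to the enlarged set. Our proofs cover this version too: they use that optimal paths
meet $\Cbd$ no later than $\cG$, but not that $\Cbd\subset\cG$.
\end{remark}

\section{Proof of the main theorems}
\label{S2}

Sections~\ref{S2.1}--\ref{S2.2} relate the nucleation time to a capacity and find the limit of
that capacity, using only (H1)--(H2). The theorems are deduced in
Sections~\ref{S2.3}--\ref{S2.5}.

\subsection{Dirichlet form and occupation times}
\label{S2.1}

Put $m(\eta)=e^{-\beta[H(\eta)-\Gs]}$, and give each edge $e=\{\eta,\eta'\}$ of $\cX$ the
conductance
\begin{equation}
w(e)=w(\eta,\eta')=m(\eta)c_\beta(\eta,\eta')=e^{-\beta[H(\eta)\vee H(\eta')-\Gs]}.
\end{equation}
For a real function $f$ on $\cX$ write $|\nabla_ef|=|f(\eta)-f(\eta')|$ and
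$\cE_\beta(f)=\sum_ew(e)|\nabla_ef|^2$. For a nonempty set $\cT\subset\cX$ and
$\sigma\notin\cT$, define
\begin{equation}
\CAP(\sigma,\cT)=\min\{\cE_\beta(f)\colon f(\sigma)=1,\ f|_\cT=0\}.
\end{equation}
The minimizer $h_{\sigma,\cT}$ is unique because $\cX$ is connected. It takes values in $[0,1]$
because truncation does not increase $\cE_\beta$. Cauchy--Schwarz along a self-avoiding path
that realizes $\Phi(\eta,\eta')$ gives, for every $f$,
\begin{equation}
\label{path}
|f(\eta)-f(\eta')|^2\le|\cX|\,e^{\beta[\Phi(\eta,\eta')-\Gs]}\,\cE_\beta(f).
\end{equation}

\begin{lemma}
\label{locc}
Start the dynamics at $\sigma\notin\cT$, and let $\ell(\xi)$ be the time spent in $\xi$ before
$\tau_\cT$.\\
{\rm(a)} $\ell(\sigma)$ is exponentially distributed with mean $m(\sigma)/\CAP(\sigma,\cT)$.\\
{\rm(b)} For $\xi\sim\xi'$, the expected number of jumps from $\xi$ to $\xi'$ during
$(0,\tau_\cT]$ equals
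\[
w(\xi,\xi')\,h_{\sigma,\cT}(\xi)/\CAP(\sigma,\cT).
\]
\end{lemma}

\begin{proof}
Put $u(\xi)=\E_\sigma(\ell(\xi))/m(\xi)$, which vanishes on $\cT$. The expected number of jumps
from $\xi$ to $\xi'$ is $\E_\sigma(\ell(\xi))\,c_\beta(\xi,\xi')=w(\xi,\xi')u(\xi)$. At each
$\xi\notin\cT$ the number of departures minus the number of arrivals is $1_{\{\xi=\sigma\}}$, so
\[
\sum_{\xi'\sim\xi}w(\xi,\xi')[u(\xi)-u(\xi')]=1_{\{\xi=\sigma\}},\qquad\xi\notin\cT.
\]
Multiply by a function $f$ that vanishes on $\cT$, and sum over $\xi$. This gives
$\cE_\beta(u,f)=f(\sigma)$, where $\cE_\beta(\cdot,\cdot)$ is the associated bilinear form.
Hence $\cE_\beta(u)=u(\sigma)$, and Cauchy--Schwarz gives
$f(\sigma)^2\le u(\sigma)\cE_\beta(f)$, with equality for $f=u$. Therefore
$\CAP(\sigma,\cT)=1/u(\sigma)$ and $h_{\sigma,\cT}=u/u(\sigma)$. This proves (b) and identifies
the mean in (a). Finally, $\ell(\sigma)$ is the sum of an independent geometric number of
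i.i.d.\ exponential holding times, so it is exponential.
\end{proof}

\subsection{Link between nucleation time and capacity}
\label{S2.2}

\begin{lemma}
\label{ltime}
Under $\P_\square$,
\begin{equation}
\label{decomp}
e^{-\beta\Gs}\tau_\boxplus=\frac{Y}{\CAP(\square,\boxplus)}+R,
\end{equation}
where $Y$ is exponential with mean $1$, $R\ge0$, and $\E_\square(R)\to0$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
Take $\cT=\{\boxplus\}$ and write $\tau_\boxplus=\sum_{\eta\ne\boxplus}\ell(\eta)$. Since
$m(\square)=e^{\beta\Gs}$, Lemma~\ref{locc}(a) shows that $\ell(\square)$ supplies the first
term of \eqref{decomp}. For $\eta\notin\{\square,\boxplus\}$, the strong Markov property,
Lemma~\ref{locc}(a), and \eqref{path} with $f=h_{\eta,\boxplus}$ give
\[
\E_\square(\ell(\eta))\le\E_\eta(\ell(\eta))=\frac{m(\eta)}{\CAP(\eta,\boxplus)}
\le|\cX|\,e^{\beta[\Phi(\eta,\boxplus)-H(\eta)]}.
\]
By Lemma~\ref{ldepth}, the right-hand side is $o(e^{\beta\Gs})$.
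\end{proof}

Let $\cD(f)=\sum_e|\nabla_ef|^2$, where the sum runs over the edges of $\Xs$. An edge with both
ends below energy $\Gs$ lies in a well, an edge with an end above $\Gs$ has $w(e)\to0$, and all
other edges have $w(e)=1$. Consequently,
\begin{equation}
\label{limit}
\lim_{\beta\to\infty}\cE_\beta(f)=\cD(f)\qquad\text{if $f$ is constant on each well.}
\end{equation}
Call $f\colon\cX\to[0,1]$ \emph{admissible} if it is constant on each well, $f(\square)=1$ and
$f(\boxplus)=0$. Put
\begin{equation}
\label{Theta}
\Theta=\min\{\cD(f)\colon f\text{ admissible}\}.
\end{equation}
The minimum exists because $\cX_\square\ne\cX_\boxplus$. It is positive because $\square$ and
$\boxplus$ are connected in $\Xs$.

\begin{lemma}
\label{lcap}
$\lim_{\beta\to\infty}\CAP(\square,\boxplus)=\Theta$.
\end{lemma}

\begin{proof}
By \eqref{limit}, the limit superior is at most $\Theta$. Choose a sequence $\beta\to\infty$
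that realizes the limit inferior and along which $h_{\square,\boxplus}$ converges, to $h$ say.
Since $\cE_\beta(h_{\square,\boxplus})$ stays bounded, \eqref{path} shows that $h$ is constant
on each well, so $h$ is admissible. Since $w\ge1$ on the edges of $\Xs$, we get
$\CAP(\square,\boxplus)\ge\cD(h_{\square,\boxplus})\to\cD(h)\ge\Theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{tmean}}
\label{S2.3}

Taking expectations in \eqref{decomp} and using Lemma~\ref{lcap}, we obtain \eqref{mean} with
$K=1/\Theta$. Since $\log|\Lambda|=2\log M$, it remains to prove under (H3) that
\begin{equation}
\label{goal}
\Theta\sim\frac{2\pi\Ns|\Lambda|}{\log M}.
\end{equation}
In the three steps below, error terms refer to $\Lambda\to\Z^2$ and are uniform in $\he\in\cP$.

\subsubsection{Step 1: Counting droplets, and a lattice sum}

When dealing with a given $\he\in\cP$, we place the origin at the lexicographically first site
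of its droplet. The droplet then lies in $[-(L-1),L-1]^2$. Put $r=M/(\log M)^2$. Call $\he$
\emph{central} if its origin is at distance at least $r$ from $\bd$, and \emph{peripheral}
otherwise. A droplet is determined by its shape and its origin. Hence there are
$O(\Ns rM)=O(\Ns|\Lambda|/(\log M)^2)$ peripheral droplets and, by \eqref{count},
$[1+o(1)]\Ns|\Lambda|$ central ones.

Let $e_1,e_2$ be the unit vectors, and call the unit square centered at a site its \emph{cell}.
For $|x|>1$ and $i=1,2$, let $\phi_i(x)$ be either of the following quantities:
\begin{itemize}
\item the increment $\big|\log|x+e_i|-\log|x|\big|$;
\item the angle under which the common side of the cells of $x$ and $x+e_i$ is seen from the
origin.
\end{itemize}
In both cases Taylor expansion gives $\phi_i(x)=|x_i|/|x|^2+O(|x|^{-2})$. Therefore, for
$s\ge2$,
\begin{equation}
\label{sum}
\sum_{1<|x|\le s}\big[\phi_1(x)^2+\phi_2(x)^2\big]
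=\sum_{1<|x|\le s}\big[|x|^{-2}+O(|x|^{-3})\big]=2\pi\log s+O(1).
\end{equation}

\subsubsection{Step 2: Lower bound on $\Theta$ by a random ray}

For $\he\in\cP$, let $E(\he)$ be the set of edges $\{(\he,x),(\he,x')\}$ with $x,x'$ neighboring
empty sites, together with the edges $\{\he,(\he,x)\}$ with $x\in\bd$. These are edges of $\Xs$,
because $H(\he,x)\le H(\he)+\Delta_2=\Gs$. The sets $E(\he)$ are disjoint, because $\he$ consists
of the particles that the two ends of such an edge have in common.

Fix a central $\he$ with good site $z$. For large $M$ the square $Q=[-L,L]^2\cap\Z^2$ lies in
$\Lambda^-$. It contains $z$, and its rim is empty and connected. A path of empty sites from $z$
to $\bd$ must cross the rim. So $z$ can be joined to every site of the rim by a self-avoiding
path of empty sites inside $Q$.

Draw a ray from the origin in a uniformly random direction. Almost surely, the cells that it
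crosses form a nearest-neighbor lattice path that is monotone in both coordinates. Starting from
$(\he,z)$, move the particle at $z$ inside $Q$ to the last site of this lattice path in $Q$. Then
let it follow the lattice path until it reaches $\bd$, and annihilate it there. The result is a
random self-avoiding path from $(\he,z)\in\cX_\boxplus$ to $\he$ with edges in $E(\he)$. By
Lemma~\ref{lentr}(b), $\he\in\cX_\square$.

Let $p(e)$ be the probability that this path uses $e$. An admissible $f$ changes by 1 along the
path, so
\begin{equation}
\label{CS}
1\le\Big(\sum_{e\in E(\he)}p(e)|\nabla_ef|\Big)^2
\le\sum_{e\in E(\he)}p(e)^2\sum_{e\in E(\he)}|\nabla_ef|^2.
\end{equation}
The hops inside $Q$ contribute $O(1)$ to $\sum p(e)^2$. The annihilations contribute at most 1,
because their probabilities sum to 1. Any other hop, between $x$ and $x+e_i$ say, is used only if
the ray crosses the common side of the two cells, which has probability equal to the angle
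$\phi_i(x)$ divided by $2\pi$. By \eqref{sum} with $s=O(M)$, we get
$\sum p(e)^2\le(\log M)/2\pi+O(1)$. Insert this into \eqref{CS} and sum over the central
droplets, to obtain
\[
\Theta\ge[1+o(1)]\,\frac{2\pi\Ns|\Lambda|}{\log M}.
\]

\subsubsection{Step 3: Upper bound on $\Theta$ by a test function}

For $\he\in\cP$ and $x\in\Lambda$, put $g_{\he}(x)=0$ if $|x|\le2L$. For $|x|>2L$ put
\[
g_{\he}(x)=\min\Big\{1,\frac{\log(|x|/2L)}{\log(r/2L)}\Big\}\quad\text{if $\he$ is central},
\qquad g_{\he}(x)=1\quad\text{if $\he$ is peripheral}.
\]
Let $\Cs$ be the set of configurations $(\he,x)$ with $\he\in\cP$ in which the particle at $x$ is
free. They have energy $\Gs$. By Lemma~\ref{lrigid}(a) this particle is the only free one, so the
representation is unique. Define
\[
f(\eta)=
\begin{cases}
1&\text{if }\eta\in\cA,\\
g_{\he}(x)&\text{if }\eta=(\he,x)\in\Cs\setminus\cA,\\
0&\text{otherwise}.
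\end{cases}
\]
Then $f$ is admissible. Consider an edge of $\Xs$ on which $f$ is not constant. There are two
cases.
\begin{itemize}
\item One end lies in $\cA$. By Lemma~\ref{lentr}(a), the edge is $\{\he,(\he,x)\}$ with
$x\in\bd$, and it contributes $[1-g_{\he}(x)]^2$ to $\cD(f)$.
\item Neither end lies in $\cA$. Since $f>0$ at one end, that end is some $(\he,x)$ with
$|x|>2L$, so $x$ is at distance $>2$ from the droplet. By Lemma~\ref{lrigid}(b), and because
$\he\in\cA$, the other end is $(\he,x')$ with $x'$ a neighbor of $x$. The particle at $x'$ is
still free, so the edge contributes $[g_{\he}(x)-g_{\he}(x')]^2$.
\end{itemize}
Hence, with $\{x,x'\}$ running over the pairs of neighboring sites of $\Lambda$,
\[
\Theta\le\cD(f)\le\sum_{\he\in\cP}\Big(\sum_{x\in\bd}[1-g_{\he}(x)]^2
+\sum_{\{x,x'\}}[g_{\he}(x)-g_{\he}(x')]^2\Big).
\]
For peripheral $\he$ the expression in parentheses is $O(1)$, because $g_{\he}=1$ outside a ball
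of radius $2L$. For central $\he$ the first sum vanishes, and by \eqref{sum} with $s=r+1$ the
second is at most
\[
\frac{2\pi\log r+O(1)}{[\log(r/2L)]^2}=[1+o(1)]\,\frac{2\pi}{\log M}.
\]
The counts in Step 1 now give
\[
\Theta\le[1+o(1)]\,\frac{2\pi\Ns|\Lambda|}{\log M}+O\Big(\frac{\Ns|\Lambda|}{(\log M)^2}\Big).
\]
Together with Step 2 this proves \eqref{goal}, and hence \eqref{Kasymp}. \qed

\subsection{Proof of Theorem~\ref{texp}}
\label{S2.4}

By Lemmas~\ref{ltime}--\ref{lcap}, $e^{-\beta\Gs}\tau_\boxplus$ converges in distribution to an
exponential random variable with mean $K=1/\Theta$. Divide by
$e^{-\beta\Gs}\E_\square(\tau_\boxplus)$, which tends to $K$. \qed

\subsection{Proof of Theorem~\ref{tgate}}
\label{S2.5}

(a) Start the dynamics at $\square$. By Lemma~\ref{locc}(b) and Lemma~\ref{lcap}, the expected
number of jumps up to time $\tau_\boxplus$ along an edge $e$ that is not in $\Xs$ is at most
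$2w(e)/\CAP(\square,\boxplus)$, which tends to 0. So, with probability tending to 1, the whole
trajectory up to $\tau_\boxplus$ stays in $\Xs$. In that case its final piece, from the last
visit to $\square$ until $\tau_\boxplus$, traces an optimal path and therefore visits $\Cbd$. The
excursions from $\square$ are i.i.d., so this final piece is distributed as the trajectory up to
$\tau_\boxplus$ under $\P_\square(\,\cdot\mid\tau_\boxplus<\tau_\square)$.

\medskip\noindent
(b) By \eqref{limit} and Lemma~\ref{lentr}(a),
\[
\CAP(\square,\Cbd)\le\cE_\beta(1_\cA)\longrightarrow\cD(1_\cA)=|\Cbd|.
\]
Let $\zeta=(\he,x)\in\Cbd$. By Lemma~\ref{lentr}(b), $\Phi(\square,\he)<\Gs$, so \eqref{path}
gives $h_{\square,\Cbd}(\he)\to1$. The jump from $\he$ to $\zeta$ has conductance 1 and occurs at
most once during $(0,\tau_\Cbd]$. Hence Lemma~\ref{locc}(b) yields
\[
\P_\square(\eta_{\tau_\Cbd}=\zeta)\ge\frac{h_{\square,\Cbd}(\he)}{\CAP(\square,\Cbd)}
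\ge\frac{1-o(1)}{|\Cbd|}.
\]
These $|\Cbd|$ probabilities sum to 1, so each of them tends to $1/|\Cbd|$. \qed

\end{document}
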